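\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Heis}{Heis}

\title{Wedges of spheres from groups with cyclic commutator subgroup}
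\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group whose commutator subgroup is cyclic of prime power order. We prove that a natural finite cover of the classifying space for commutativity $B(2,G)$ is homotopy equivalent to a wedge of spheres, and we compute the number of spheres in each dimension. This determines the homotopy type of the universal cover of $B(2,G)$ and extends a theorem of Okay on extraspecial $p$--groups. For every other non-trivial finite abelian commutator subgroup there is a group for which the universal cover is not a wedge of spheres.
\end{abstract}

\maketitle

\section{Introduction}

The tuples of pairwise commuting elements of a group $G$ form a simplicial subset of its nerve. The realization $B(2,G)\subset BG$ was introduced by Adem, Cohen and Torres-Giese \cite{ACT12}, who asked whether it is aspherical when $G$ is finite. It classifies transitionally commutative principal $G$--bundles \cite{AG15}. Okay answered the question negatively \cite{O14,O15}. He then proved in \cite{O18} that if $G$ is extraspecial of order $p^{2r+1}$ with $r\geq 2$, the universal cover of $B(2,G)$ is a wedge of $r$--spheres. His argument takes place in a symplectic vector space over $\FF_p$, so it requires the commutator subgroup $G'$ to have order $p$. Later work on discrete groups includes a surjection onto $G'$ from the fundamental group of the homotopy fiber of $B(2,G)\to BG$ \cite{AV}, and families of infinite groups for which this fiber is a wedge of circles \cite{AGS,AFS}. As far as we know, the homotopy type of the universal cover has not been determined even for the Heisenberg groups over $\ZZ/p^2$.

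In this paper we allow $G'$ to be any cyclic $p$--group. Following \cite{O15}, let $\pi=\pi(G)$ be defined by the exact sequence
$$
1\to \pi \to G\times G \to G/G'\to 1
$$
where $(g,h)$ maps to $ghG'$. The assignment $g\mapsto (g,g^{-1})$ is a homomorphism on each abelian subgroup, and so it induces a map $B(2,G)\to B\pi$. The homotopy fiber is modeled by the poset $\yY(G)$ of cosets in $\pi$ of the abelian subgroups of $G$. Our main result describes this poset.

\begin{thm}\label{A}
Let $G$ be a finite group whose commutator subgroup is cyclic of prime power order. In the fibration sequence
$$
\yY(G)\to B(2,G)\to B\pi
$$
the fiber is homotopy equivalent to a finite wedge of spheres. In particular, the universal cover of $B(2,G)$ is homotopy equivalent to a wedge of spheres.
\end{thm}

\noindent There is no restriction on the prime or on the nilpotency class, and $G$ need not be nilpotent. The theorem fails for every other non-trivial finite abelian commutator subgroup (Proposition \ref{sharp}). We compute the number of spheres of each dimension in all cases. The central case, which includes all $p$--groups in Theorem \ref{A} of odd order or of class two, is stated in terms of the integers
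\begin{equation}\label{w}
w(k,\delta)=(-1)^\delta p^{\delta^2}\prod_{t=0}^{k-\delta-1}\frac{p^{2k-t}-p^t}{p^{k-\delta}-p^t},\qquad 0\leq\delta\leq k .
\end{equation}

\begin{thm}\label{B}
Let $G$ be a finite $p$--group with $G'$ cyclic of order $p^n>1$. If $p=2$ assume that $[G',G]\subset (G')^4$. Put $G_j=G/(G')^{p^j}$ and let $2r_j$ be the rank of the Frattini quotient of $G_j/Z(G_j)$. Then there is a fibration sequence
$$
\bigvee_{j=1}^n\ \bigvee^{N_j}\sS^{r_j}\to B(2,G)\to B\pi
$$
with $N_j=(-1)^{r_j}(\chi_j-\chi_{j-1})>0$. Here $\chi_0=1$ and
$$
\chi_j=p^{\,j+r_1+\cdots+r_j}\sum p^{\delta_j}\prod_{i=1}^j w(r_i-\delta_{i-1},\delta_i),
$$
where the sum is over all sequences of non-negative integers $\delta_0=0,\delta_1,\dots,\delta_j$ such that $\delta_{i-1}+\delta_i\leq r_i$.
\end{thm}

\noindent For extraspecial groups $n=1$, and this is the theorem of \cite{O18}, which we use as an input. For the Heisenberg groups over $\ZZ/p^n$ all the $r_j$ are equal. In general any finite set of positive dimensions can occur. The sphere counts for the remaining groups are given in Theorems \ref{wild} and \ref{nonnil}. As an application we settle the question of \cite{ACT12} for each $p$--group with cyclic commutator subgroup.

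\begin{cor}\label{C}
Let $G$ be a non-abelian finite $p$--group with $G'$ cyclic. Put $G_1=G/(G')^p$ and write $|G_1:Z(G_1)|=p^{2r_1}$.
\begin{enumerate}
\item $B(2,G)$ is aspherical if and only if $G$ has no subgroup $U$ with $|U'|=p$ and $|U:Z(U)|\geq p^4$.
\item If $r_1\geq2$ then $\pi_1B(2,G)\cong\pi$. If $r_1=1$ then $\pi_1B(2,G)$ is infinite and virtually free.
\item For any commutative ring $R$ the map $H^i(\pi,R)\to H^i(B(2,G),R)$ is an isomorphism for $i<r_1$ and is injective for $i=r_1$.
\end{enumerate}
\end{cor}

To prove Theorem \ref{B} we divide $G$ by the subgroup of order $p$ in $G'$. The fibers of the induced map of coset posets are wedges of spheres by Okay's theorem, but their dimensions vary. A duality for centralizers shows that this variation is exactly compensated by the upper links in the base. As a result each step adds spheres of a single dimension.

The paper is organized as follows. In \S\ref{prelim} we collect the topological tools and recall Okay's theorem. In \S\ref{abelian} we study centralizers and upper links in the poset of abelian subgroups. Theorem \ref{B} is proved in \S\ref{tamesec} and Theorem \ref{A} in \S\ref{remaining}. Applications and examples are given in \S\ref{app}.

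\section{Preliminaries}\label{prelim}

We write $[x,y]=x^{-1}y^{-1}xy$, so that $[x,yz]=[x,z][x,y]^z$. The Frattini subgroup of $G$ is denoted by $\Phi(G)$. Posets are finite and are identified with their realizations. An empty wedge is a point, and $\sS^{-1}$ is the empty space.

\subsection{Homotopy theory of posets}
Two poset maps $f,g$ with $f\leq g$ are homotopic \cite[1.3]{Q78}. The link of an element $x$ in a poset $\xX$ is the join $\xX_{<x}*\xX_{>x}$. The next lemma is standard.

\begin{lem}\label{remove}
Let $\xX$ be a poset.
\begin{enumerate}
\item If a subposet $\xX'$ contains every $x$ for which $\xX_{>x}$ is not contractible, then $\xX'\subset\xX$ is a homotopy equivalence.
\item $\chi(\xX)=\sum_{x\in\xX}(1-\chi(\xX_{>x}))$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) remove the elements outside $\xX'$ one at a time, smaller ones first. Each has a contractible link at the time it is removed. For (2) sort the chains by their least element.
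\end{proof}

Let $f:\xX\to\qQ$ be a poset map with fibers $f_{\leq y}=\set{x\mid f(x)\leq y}$. We use the mapping cylinder of Barmak and Minian, filtered as in \cite{B11}. It is the set $\xX\sqcup\qQ$ with the given orders and the additional relations $x<y$ whenever $f(x)\leq y$. For an upward closed subset $\tT\subset\qQ$ let $\xX_\tT$ be the subposet $\xX\sqcup\tT$. Then $\xX_\emptyset=\xX$, while $\xX_\qQ$ deformation retracts onto $\qQ$. If $y$ is minimal in $\tT$ then $\xX_\tT$ is obtained from $\xX_{\tT-\set{y}}$ by attaching a cone on
$$
L_y=f_{\leq y}*\qQ_{>y}.
$$
In particular
\begin{equation}\label{eulercyl}
\chi(\xX_\tT)=\chi(\qQ)+\sum_{y\notin\tT}(\chi(L_y)-1).
\end{equation}
The following is a variant of the fiber theorems in \cite[Theorem 9.1]{Q78} and \cite{BWW05}.

\begin{pro}\label{split}
Let $r\geq2$. Assume that $\xX$ is connected, that $\qQ$ has the homotopy type of a CW-complex $Q$ of dimension at most $r$, and that $L_y\simeq\bigvee^{e_y}\sS^r$ with $e_y\geq0$ for every $y\in \qQ$. Then for every upward closed $\tT\subset\qQ$ we have
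$$
\xX_\tT\simeq\qQ\vee\bigvee^{e}\sS^r,\qquad e=\sum_{y\notin\tT}e_y .
$$
\end{pro}
\begin{proof}
Put $X=\xX_\tT$, which is connected. Up to homotopy, attaching a cone on $L_y$ is the same as attaching $e_y$ cells of dimension $r+1$. Hence $Q$ is homotopy equivalent to a complex $W$ obtained from $X$ by attaching $e$ such cells. By cellular approximation we may assume that they are attached simultaneously along a based map $\alpha:\bigvee^e\sS^r\to X$, and that the equivalence $Q\to W$ factors through a based map $\sigma:Q\to X$. Since $r\geq2$, the maps $Q\to X\to W$ identify the three fundamental groups with one group $\Lambda$.

Pass to universal covers. The group $H_i(\tilde W,\tilde X)$ vanishes for $i\neq r+1$, and for $i=r+1$ it is the free $\ZZ\Lambda$--module on the $e$ cells. The map $\sigma$ splits the long exact sequence of the pair. Therefore $H_*(\tilde X)$ is the direct sum of $H_*(\tilde Q)$ and the free $\ZZ\Lambda$--module in degree $r$ on the classes of the attaching maps. Thus $\sigma\vee\alpha:Q\vee\bigvee^e\sS^r\to X$ is an isomorphism on fundamental groups and on the homology of universal covers. It is a homotopy equivalence by Whitehead's theorem.
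\end{proof}

We also need a gluing lemma.

\begin{lem}\label{glue}
Let a connected complex $X$ be the union of subcomplexes $X_0,X_1,\dots,X_b$, where $X_0$ has $a$ components, the other $X_i$ are connected, and $X_i\cap X_j\subset X_0$ for $i\neq j$. Assume that for $i\geq1$ the intersection $X_i\cap X_0$ is a disjoint union of non-empty subcomplexes $E_{i1},\dots,E_{iq}$, each contained in one component of $X_0$, and that the inclusions $E_{il}\to X_i$ are null-homotopic. Let $\hat X_0$ be obtained from $X_0$ by attaching a separate cone on each $E_{il}$. Then $X$ is homotopy equivalent to the wedge of the components of $\hat X_0$, the spaces $X_1,\dots,X_b$, and $(q-1)b-a+1$ circles.
\end{lem}
\begin{proof}
The space $X$ is equivalent to the double mapping cylinder of $X_0\leftarrow\coprod E_{il}\to\coprod_{i\geq1} X_i$. Replace each map $E_{il}\to X_i$ by a constant map. The result is equivalent to $\hat X_0\sqcup\coprod_{i\geq 1} X_i$ with an arc added from each cone point to the corresponding $X_i$. So $a+b$ connected complexes are joined by $qb$ arcs into a connected space, which gives the claim.
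\end{proof}

\subsection{Coset posets}
Let $G$ be a finite group. Then $\pi(G)=\set{(g,h)\mid gh\in G'}$ has order $|G||G'|$. Put $\iota(g)=(g,g^{-1})$ and let $\aA(G)$ be the poset of abelian subgroups. For a subgroup $H\subset G$ and a subgroup $\Pi\subset G\times G$ containing $\iota(H)$ we set
$$
\cC_\Pi\aA(H)=\set{\gamma\,\iota(A)\mid\gamma\in\Pi,\ A\in\aA(H)},
$$
ordered by inclusion. We define $\yY(G)=\cC_{\pi(G)}\aA(G)$. The space $B(2,G)$ is the homotopy colimit of the spaces $BA$ over $\aA(G)$ by \cite[\S4]{ACT12}. Hence the homotopy fiber of $B(2,G)\to B\pi(G)$ is the homotopy colimit of the sets $\pi(G)/\iota(A)$, which is $\yY(G)$; see \cite[\S2.3]{O18}.

We record three elementary properties. First, $\yY(G)$ is connected. Indeed, $\gamma$ and $\gamma\iota(g)$ lie in a common coset, and $\iota(G)$ generates $\pi(G)$ because $\iota(g)\iota(h)\iota(gh)^{-1}=(1,[g,h])$. Second,
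\begin{equation}\label{upper}
\yY(G)_{>\gamma\iota(A)}\cong\aA(G)_{>A}.
\end{equation}
Third, $\cC_{\pi(G)}\aA(H)$ is a downward closed subposet of $\yY(G)$, and its components are the $|\pi(G):\pi(H)|$ translates $\gamma\yY(H)$.

\subsection{Commutator subgroup of order $p$}
Let $V$ be an $\FF_p$--vector space of dimension $2k$ with a non-degenerate alternating form $\bi$. Let $H(V)$ be the group $V\times\FF_p$ with product $(v,s)(v',t)=(v+v',s+t+\bi(v,v'))$. We write $\cC_{H(V)}\iI(V)$ for the poset of left cosets of the subgroups $I\times 0$, where $I$ is isotropic. The product in \eqref{w} is the number of isotropic subspaces of dimension $k-\delta$.

\begin{thm}[{\cite[\S5]{O18}}]\label{okay}
The poset $\cC_{H(V)}\iI(V)$ is homotopy equivalent to $\bigvee^{D(k)}\sS^k$, where
$$
1+(-1)^kD(k)=\sum_{\delta=0}^k w(k,\delta)\,p^{k+\delta+1}.
$$
\end{thm}

\noindent This includes $k=0$, where the poset consists of $p$ points, and $k=1$, where it is a connected graph. The right-hand side is divisible by $p$, so $D(k)>0$.

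Now let $U$ be a finite $p$--group with a given central subgroup $\Omega$ of order $p$ containing $U'$. The commutator makes $V=U/Z(U)$ a symplectic space over $\FF_p$. We denote its dimension by $2k(U)$. Put
$$
\pi_\Omega(U)=\set{(g,h)\in U\times U\mid gh\in\Omega},\qquad \fF(U)=\cC_{\pi_\Omega(U)}\aA(U).
$$
If $U$ is non-abelian then $\fF(U)=\yY(U)$.

\begin{lem}\label{small}
We have $\fF(U)\simeq\bigvee^{D(k(U))}\sS^{k(U)}$. If $\Omega\subset S\subset U$ then $k(S)\leq k(U)$ and the following hold.
\begin{enumerate}
\item $k(S)=k(U)$ if and only if $U=SZ(U)$. In this case $\fF(S)\subset\fF(U)$ is a homotopy equivalence.
\item If $k(S)<k(U)$ then $\fF(S)\subset\fF(U)$ is null-homotopic.
\item If $|U:SZ(U)|=p$ then $k(S)=k(U)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
As in \cite[\S4]{O18}, the map $(g,h)\mapsto(gZ(U),gh)$ is a surjective homomorphism $\pi_\Omega(U)\to H(V)$ with kernel $\iota(Z(U))$. It identifies $\cC_{H(V)}\iI(V)$ with the poset of cosets $\gamma\iota(A)$ such that $A\supset Z(U)$. The poset $\fF(U)$ deformation retracts onto the latter by $\gamma\iota(A)\mapsto\gamma\iota(AZ(U))$. So Theorem \ref{okay} gives the first claim.

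The number $2k(S)$ is the rank of the form restricted to the image of $S$ in $V$. This gives the assertions about $k(S)$. If $U=SZ(U)$ then $S/Z(S)=V$, and the equivalences of $\fF(S)$ and $\fF(U)$ with $\cC_{H(V)}\iI(V)$ commute with the inclusion. In case (2) a wedge of $k(S)$--spheres is mapped to a $k(S)$--connected space.
\end{proof}

\section{Abelian subgroups of tame groups}\label{abelian}

Throughout this section $G$ is a finite $p$--group with cyclic commutator subgroup.

\subsection{Commutators}
Every $g\in G$ acts on $G'$ by $c\mapsto c^u$ for a positive integer $u\equiv1\bmod p$.

\begin{defn}
The element $g$ is \emph{tame} if $p$ is odd, or if $p=2$ and $u$ can be chosen with $u\equiv 1\bmod 4$. The group $G$ is \emph{tame} if all its elements are tame, and \emph{wild} otherwise.
\end{defn}

\noindent The groups in Theorem \ref{B} are the non-abelian tame groups. Subgroups and quotients of tame groups are tame.

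\begin{lem}\label{comm}
Let $x\in G$ and let $S$ be a subgroup consisting of tame elements.
\begin{enumerate}
\item $\Span{[x,g^i]}=\Span{[x,g]^i}$ for all $g\in S$ and $i\geq1$.
\item The set $\set{[x,g]\mid g\in S}$ is a subgroup of order $|S:C_S(x)|$, and each of its elements arises from $|C_S(x)|$ elements $g$.
\item $S=C_S(x)\Span{g}$ for some $g\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g\in S$ act on $G'$ by the exponent $u$. By induction $[x,g^i]=[x,g]^{\sigma(i)}$, where $\sigma(i)=1+u+\cdots+u^{i-1}$. The congruence on $u$ implies that $\sigma(i)$ and $i$ have the same $p$--adic valuation, which gives (1). Since $\sigma(i)-\sigma(j)=u^j\sigma(i-j)$ for $i>j$, the function $\sigma$ permutes the residues modulo any power of $p$. So the elements $[x,g^i]$ exhaust $\Span{[x,g]}$.

Now choose $g\in S$ with $[x,g]$ of maximal order. The subgroups of $G'$ form a chain, so the set in (2) equals $\Span{[x,g]}$. The remaining claims follow because $[x,h]=[x,h']$ if and only if $C_S(x)h=C_S(x)h'$.
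\end{proof}

\subsection{Centralizers}
The double centralizer property in the next result goes back to Cheng \cite{C82}. We give a short proof of the form we need.

\begin{pro}\label{dual}
Let $G$ be tame. For every subgroup $S$ we have
$$
|G:C_G(S)|=|S:S\cap Z(G)|.
$$
If $S\supset Z(G)$ then $C_G(C_G(S))=S$.
\end{pro}
\begin{proof}
Let $\psi$ be a faithful linear character of $G'$, and consider the sum of $\psi([s,g])$ over $s\in S$ and $g\in G$. By Lemma \ref{comm}(2) the sum over $g$ equals $|G|$ if $s\in Z(G)$ and vanishes otherwise. Similarly the sum over $s$ equals $|S|$ if $g\in C_G(S)$ and vanishes otherwise. Hence $|G||S\cap Z(G)|=|S||C_G(S)|$. If $S\supset Z(G)$, applying this formula to $S$ and to $C_G(S)$ shows that $S$ and $C_G(C_G(S))$ have the same order.
\end{proof}

Taking $S$ maximal abelian shows that $|G:Z(G)|=|G:S|^2$. For tame $G$ we write $|G:Z(G)|=p^{2R(G)}$. When $G$ is non-abelian we let $\Omega$ be the subgroup of order $p$ in $G'$, which is central. Images in $\bar G=G/\Omega$ are denoted by a bar. We put
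$$
r(G)=R(G)-R(\bar G).
$$
Thus if $K$ is the preimage of $Z(\bar G)$ then $|K:Z(G)|=p^{2r(G)}$.

\begin{lem}\label{rank}
Let $G$ be tame and non-abelian. If $Z(G)\subset S\subset G$ then
$$
|S:\Phi(S)Z(G)|\leq p^{2r(G)},
$$
with equality for $S=G$.
\end{lem}
\begin{proof}
Let $S^*$ be the preimage of $C_{\bar G}(\bar S)$. If $x\in S^*$ then $s\mapsto[x,s]$ is a homomorphism $S\to\Omega$, so $x$ centralizes $\Phi(S)$. Conversely, if $x$ centralizes $\Phi(S)$ then $[x,s]^p=1$ for all $s\in S$ by Lemma \ref{comm}(1), so $x\in S^*$. Thus $S^*=C_G(\Phi(S)Z(G))$. Proposition \ref{dual}, applied to $G$ and to $\bar G$, gives
$$
|\Phi(S)Z(G):Z(G)|=|G:S^*|=|S:S\cap K|.
$$
Therefore $|S:\Phi(S)Z(G)|=|S\cap K:Z(G)|$, which implies both claims.
\end{proof}

So $2r(G)$ is the rank of the Frattini quotient of $G/Z(G)$. In the notation of Theorem \ref{B} we have $r_j=r(G_j)$, and hence
\begin{equation}\label{ranks}
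1\leq r_1\leq\cdots\leq r_n,\qquad R(G_j)=r_1+\cdots+r_j .
\end{equation}
The inequalities hold because $G_{j}/Z(G_{j})$ is a quotient of $G_{j+1}/Z(G_{j+1})$.

\subsection{Essential subgroups}

\begin{defn}
An abelian subgroup $A$ is \emph{essential} in $G$ if $H=C_G(A)$ satisfies $Z(H)=A$ and $|H'|\leq p$. Then $H/A$ is a symplectic space over $\FF_p$, and we denote its dimension by $2\delta(A)$.
\end{defn}

\noindent The essential subgroups with $\delta(A)=0$ are the maximal abelian subgroups.

\begin{pro}\label{link}
Let $G$ be tame and $A\in\aA(G)$. If $A$ is not essential then $\aA(G)_{>A}$ is contractible. If $A$ is essential and $\delta=\delta(A)$ then
$$
\aA(G)_{>A}\simeq\bigvee^{p^{\delta^2}}\sS^{\delta-1},\qquad |G:A|=p^{R(G)+\delta},
$$
and $\delta\leq r(G)$ when $G$ is non-abelian.
\end{pro}
\begin{proof}
All members of $\aA(G)_{>A}$ lie in $H=C_G(A)$. If $Z(H)\neq A$ then the poset is contracted by $B\subset BZ(H)\supset Z(H)$.

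Suppose that $Z(H)=A$ and $|H'|>p$. Some commutator $[x,y]$ in $H$ has order larger than $p$, so $y^p\notin A$ by Lemma \ref{comm}(1). Hence $\Phi(H)A\neq A$, and we can choose $z\in\Phi(H)A$ with $z\notin A$ and $z^p\in A$. If $x\in H$ and $x^p\in A$, then $[h,x]^p=1$ for all $h\in H$, again by Lemma \ref{comm}(1). Thus $h\mapsto[x,h]$ is a homomorphism $H\to\Omega$, and $x$ commutes with $z$. For $B\in\aA(G)_{>A}$ put $B_1=\set{x\in B\mid x^p\in A}$. Then
$$
B\supset B_1\subset B_1\Span{z}\supset A\Span{z}
$$
is a sequence of homotopies contracting $\aA(G)_{>A}$.

If $A$ is essential then $\aA(G)_{>A}$ is the poset of non-zero isotropic subspaces of $H/A$. This is the building of $\mathrm{Sp}_{2\delta}(\FF_p)$, which has the stated homotopy type by the Solomon--Tits theorem \cite{S69}. Since $A\supset Z(G)$, Proposition \ref{dual} gives $|G:A||G:H|=p^{2R(G)}$. Together with $|H:A|=p^{2\delta}$ this gives the index of $A$. Finally $\Phi(H)Z(G)\subset A$, so $\delta\leq r(G)$ by Lemma \ref{rank}.
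\end{proof}

The next result is the balance between fibers and links on which our proof rests.

\begin{pro}\label{balance}
Let $G$ be tame and non-abelian, and let $U$ be the preimage of an essential subgroup $\bar U$ of $\bar G$. Then $C_G(U)=Z(U)$ and
$$
k(U)+\delta(\bar U)=r(G).
$$
\end{pro}
\begin{proof}
Let $H$ be the preimage of $C_{\bar G}(\bar U)$ and let $x\in C_G(U)$. Then $x\in H$. For $h\in H$ we have $h^p\in U$, so $[x,h]^p=1$ by Lemma \ref{comm}(1). This says that $\bar x\in Z(\bar H)=\bar U$. Therefore $C_G(U)=Z(U)$.

The subgroup $U$ contains the preimage $K$ of $Z(\bar G)$. Proposition \ref{dual} for $G$ and $\bar G$ gives $|G:Z(U)|=|U:Z(G)|$ and $|G:H|=|U:K|$. Dividing, we obtain
$$
p^{2\delta(\bar U)}p^{2k(U)}=|H:Z(U)|=|K:Z(G)|=p^{2r(G)}.\qedhere
$$
\end{proof}

\section{Coset posets of tame groups}\label{tamesec}

In this section $G$ is tame, $|G'|=p^n>1$ and $r=r(G)$.

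\subsection{Fibers}
The surjection $\pi(G)\to\pi(\bar G)$ induces a poset map
$$
f:\yY(G)\to\yY(\bar G).
$$
Let $y=\bar\gamma\iota(\bar U)$ be an element of $\yY(\bar G)$, where $\Omega\subset U\subset G$. The preimage of the coset $y$ in $\pi(G)$ is $\gamma\pi_\Omega(U)$. So $f_{\leq y}=\gamma\fF(U)$, and by \eqref{upper} we have $L_y\cong\fF(U)*\aA(\bar G)_{>\bar U}$. Lemma \ref{small} and Propositions \ref{link} and \ref{balance} now give
\begin{equation}\label{Ly}
L_y\simeq\bigvee^{e_y}\sS^r,\qquad
e_y=\begin{cases}p^{\delta^2}D(r-\delta)&\text{if $\bar U$ is essential and $\delta=\delta(\bar U)$,}\\ 0&\text{if $\bar U$ is not essential.}\end{cases}
\end{equation}
Put $N(G)=\sum_y e_y$. If $y$ is maximal then $e_y=D(r)$, so $N(G)>0$.

\subsection{Splitting}
Let $\tT$ be a set of maximal elements of $\yY(\bar G)$. Then $\yY(G)_\tT$ is $\yY(G)$ with a cone attached on $f_{\leq y}$ for each $y\in\tT$. Theorem \ref{B} needs only $\tT=\emptyset$, but the general case is used in \S\ref{remaining}.

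\begin{thm}\label{step}
For every set $\tT$ of maximal elements of $\yY(\bar G)$ there is a homotopy equivalence
$$
\yY(G)_\tT\simeq\yY(\bar G)\vee\bigvee^{N(G)-|\tT|D(r)}\sS^r .
$$
\end{thm}
\begin{proof}
We use induction on $n$. If $n=1$ then $\yY(\bar G)$ has a largest element and is contractible. In general the induction hypothesis and \eqref{ranks} show that $\yY(\bar G)$ is a wedge of spheres of dimensions between $1$ and $r$. For $r\geq2$ the result therefore follows from \eqref{Ly} and Proposition \ref{split}.

Let $r=1$. Both sides are connected, and they have the same Euler characteristic by \eqref{eulercyl}. The right-hand side is a wedge of circles. So it suffices to show that $\yY(G)_\tT$ is homotopy equivalent to a graph.

Let $\Gamma(G)\subset\yY(G)$ consist of the cosets of essential subgroups. By Proposition \ref{link} and Lemma \ref{remove} the inclusion is a homotopy equivalence. Essential subgroups have at most two different orders, so $\Gamma(G)$ is a graph.

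Let $y=\bar\gamma\iota(\bar U)\in\tT$. By Proposition \ref{balance} we have $k(U)=1$ and $C_G(U)=Z(U)$. Hence $f_{\leq y}=\gamma\yY(U)$, and $C_G(Z(U))=U$ by Proposition \ref{dual}. The essential subgroups of $U$ are $Z(U)$ and the $p+1$ maximal abelian subgroups. They have the same centralizer in $G$ as in $U$, so they are essential in $G$. Thus $\Gamma_y=\gamma\Gamma(U)$ is a subgraph of $\Gamma(G)$, and $\Gamma_y\subset f_{\leq y}$ is a homotopy equivalence. It follows that $\yY(G)_\tT$ is equivalent to $\Gamma(G)$ with a cone attached on each $\Gamma_y$.

The lower end of an edge of $\Gamma_y$ is a coset of $\iota(Z(U))$ inside $\gamma\pi(U)$. It determines $U=C_G(Z(U))$, and then $y$. So distinct subgraphs $\Gamma_y$ have no edge in common. Every triangle of every cone can therefore be collapsed through its base edge, which leaves a graph.
\end{proof}

\subsection{Euler characteristic}
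For a tame group $H$ and $A\in\aA(H)$ put $\mu_H(A)=1-\chi(\aA(H)_{>A})$. By Proposition \ref{link} this equals $(-1)^\delta p^{\delta^2}$ if $A$ is essential with $\delta(A)=\delta$, and it vanishes if $A$ is not essential. Let $W_H(\delta)$ be the sum of $\mu_H(A)$ over the essential subgroups with $\delta(A)=\delta$. Lemma \ref{remove}(2) and \eqref{upper} give
\begin{equation}\label{euler}
\chi(\yY(H))=\sum_A\mu_H(A)\,|H'|\,|H:A|=|H'|\,p^{R(H)}\sum_\delta W_H(\delta)p^\delta .
\end{equation}
If $|H'|\leq p$ then the essential subgroups correspond to the isotropic subspaces of $H/Z(H)$, so $W_H(\delta)=w(k(H),\delta)$. Here and below $w(k,\delta)=0$ for $\delta>k$.

\begin{lem}\label{recursion}
$W_G(\delta)=\sum_\epsilon W_{\bar G}(\epsilon)\,w(r-\epsilon,\delta)$.
\end{lem}
\begin{proof}
Let $c_t(H)$ be the number of commuting $t$--tuples in a tame group $H$. For $B\in\aA(H)$, Lemma \ref{remove}(2) applied to the contractible poset $\aA(H)_{\geq B}$ gives $\sum_{A\supset B}\mu_H(A)=1$. Taking for $B$ the subgroup generated by a commuting tuple, and summing over the tuples, we get
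\begin{equation}\label{tuples}
c_t(H)=\sum_A\mu_H(A)|A|^t=|H|^t\sum_\delta W_H(\delta)p^{-t(R(H)+\delta)} .
\end{equation}
Taking instead the subgroup of $\bar G$ generated by the image of a commuting tuple of $G$, we get $c_t(G)=\sum_{\bar U}\mu_{\bar G}(\bar U)c_t(U)$. If $\bar U$ is essential and $\delta(\bar U)=\epsilon$, then $|G:U|=p^{R(G)-r+\epsilon}$ and $R(U)=k(U)=r-\epsilon$. Applying \eqref{tuples} to each such $U$ yields
$$
c_t(G)=|G|^t\sum_{\epsilon,\delta}W_{\bar G}(\epsilon)\,w(r-\epsilon,\delta)\,p^{-t(R(G)+\delta)}.
$$
This holds for all $t\geq1$, so the coefficients agree with those in \eqref{tuples} for $H=G$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
We apply Theorem \ref{step} with $\tT=\emptyset$ to $G_1,\dots,G_n$. Since $\yY(G/G')$ is contractible, we obtain
$$
\yY(G)\simeq\bigvee_{j=1}^n\ \bigvee^{N(G_j)}\sS^{r_j},\qquad
N(G_j)=(-1)^{r_j}\big(\chi(\yY(G_j))-\chi(\yY(G_{j-1}))\big)>0 .
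$$
For the abelian group $G_0=G/G'$ we have $W_{G_0}(0)=1$ and $W_{G_0}(\delta)=0$ for $\delta>0$. Iterating Lemma \ref{recursion} and using \eqref{euler} and \eqref{ranks} gives $\chi(\yY(G_j))=\chi_j$. \qed

\section{Coset posets of wild and non-nilpotent groups}\label{remaining}

For the remaining groups we build $\yY(G)$ from the coset poset of a normal subgroup $G^+$ to which \S\ref{tamesec} applies. When $\yY(G)$ is a wedge of spheres we write $P_G(t)$ for the polynomial in which the coefficient of $t^i$ is the number of $i$--spheres.

\subsection{Subgroups of wild groups}
Let $G$ be wild. Then $p=2$ and $|G'|=2^n\geq4$. Let $\Omega\subset T$ be the subgroups of $G'$ of orders $2$ and $4$. The tame elements form the subgroup $G^+=C_G(T)$, which has index two and is a tame group. Write $|(G^+)'|=2^m$, and if $m\geq1$ put $\rho=r(G^+)$. For $x\notin G^+$ define
$$
M_x=\set{g\in G\mid [x,g]\in\Omega}.
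$$
Let $\mM$ be the set of these subgroups. For $M\in\mM$ put $M^+=M\cap G^+$.

\begin{lem}\label{M}
Let $M\in\mM$.
\begin{enumerate}
\item $M'=\Omega$ and $k(M)=k(M^+)+1$.
\item Every subgroup $S\not\subset G^+$ with $S'\subset\Omega$ lies in exactly one member of $\mM$.
\item $|G:M|=|G^+:M^+|=|\mM|=2^{n-1}$, and $k(G/(G')^2)=1$.
\item $G^+=M^+\Span{g}$ for some $g$. The numbers $r_j$ of the group $G^+$ equal $1$ for $j<m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M=M_x$. The element $x$ acts on $G'$ by an exponent $u\equiv3\bmod4$, so $C_G(x)\cap G'=\Omega$. In particular $C_G(x)'\subset\Omega$. The group $T/\Omega$ is central in $G/\Omega$. So $T\subset M$, and the homomorphism $M\to\Omega$ given by $g\mapsto[x,g]$ is non-trivial on $T$. Hence
\begin{equation}\label{MC}
M=C_G(x)T,\qquad |M:C_G(x)|=2,
\end{equation}
and $M'=\Omega$. The subgroup $M^+=C_M(T)$ has index two in $M$ and contains $Z(M)$, so (1) follows from Lemma \ref{small}(3).

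For (2) choose $x\in S-G^+$. Then $S\subset M_x$. If also $S\subset M_{x'}$ then $M_{x'}\subset M_x$ by (1). This gives $x'\in M_x$, and so $M_x\subset M_{x'}$ in the same way.

We have $|C_G(x)G':C_G(x)|=2^{n-1}$ and $|G:C_G(x)|\leq|G'|=2^n$. Moreover $C_G(x)G'\neq G$, since $G'\subset\Phi(G)$ and $x$ is not central. So $C_G(x)G'$ has index two and $|G:M|=2^{n-1}$. By (2) the sets $M-M^+$ partition $G-G^+$, which gives $|\mM|$. The image of $C_G(x)G'$ in the non-abelian group $G/(G')^2$ is abelian of index two. This proves (3).

The first claim in (4) follows from Lemma \ref{comm}(3). Apply that lemma again in the tame group $G^+/\Omega$ to write $\bar M^+=C_{\bar M^+}(\bar g)\Span{\bar h}$. Since $\bar M^+$ is abelian, the first factor is central in $G^+/\Omega$. So $G^+/\Omega$ is generated by two elements modulo its center, and \eqref{ranks} completes the proof.
\end{proof}

Assume now that $m\geq1$. For each $M\in\mM$ choose a subgroup $U_M\supset M^+$ such that $U_M/\Omega$ is maximal abelian in $G^+/\Omega$. It contains $Z(G^+)$. By Proposition \ref{balance}, Proposition \ref{link} and Lemma \ref{M} we have
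\begin{equation}\label{UM}
k(U_M)=\rho,\qquad |G^+:U_M|=2^{m-1},\qquad |U_M:M^+|=2^{n-m}.
\end{equation}

\begin{lem}\label{types}
Assume $m\geq1$.
\begin{enumerate}
\item If $|Z(G^+):Z(G)|\neq2^{n-m+1}$ then $k(M^+)=\rho-1$ for all $M\in\mM$.
\item If $|Z(G^+):Z(G)|=2^{n-m+1}$ then $k(M^+)=\rho$ and $U_M=M^+Z(G^+)$ for all $M\in\mM$. The number of distinct subgroups $U_M$ is $2^{\max(0,2m-n-1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $M=M_x$ and put $U=U_M$. We have $\Phi(U)Z(G^+)\subset Z(U)$, and equality holds by Lemma \ref{rank} because $|U:Z(U)|=2^{2\rho}$. Lemma \ref{small}(1) and the Frattini property then show that $k(M^+)=\rho$ if and only if $U=M^+Z(G^+)$.

Since $T\subset Z(G^+)$ and $Z(G^+)\cap C_G(x)=Z(G)$, equation \eqref{MC} gives $Z(G^+)\cap M=Z(G)T$. This group has order $2|Z(G)|$. Hence
$$
|M^+Z(G^+):M^+|=\tfrac12\,|Z(G^+):Z(G)|.
$$
Comparing with \eqref{UM}, we see that $k(M^+)=\rho$ holds exactly under the hypothesis of (2). In any case $U$ is generated by $M^+$ and one more element, by Lemma \ref{comm}(3). So $|U:M^+Z(U)|\leq2$, and (1) follows from Lemma \ref{small}(3).

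It remains to count the subgroups $U_M$ in case (2). Let $J\subset G'$ be the subgroup of order $2^{n-m+1}$. Let $x'=xh$ with $h\in G^+$. Then $U_{M_{x'}}=U$ if and only if $M_{x'}^+\subset U$. By \eqref{UM} this holds if and only if $|U:U\cap M_{x'}|\leq 2^{n-m}$. Since $T\subset U$, the subgroup $C_U(x')$ has index two in $U\cap M_{x'}$. So by Lemma \ref{comm}(2) the condition is equivalent to $[x',U]\subset J$. It holds for $x'=x$. Hence it holds for $x'=xh$ if and only if $h$ lies in
$$
C=\set{h\in G^+\mid [h,U]\subset J}.
$$
The subgroup $C$ contains $U$, and $G^+=U\Span{g}$ by Lemma \ref{M}(4). Thus $|G^+:C|$ is the least $i\geq1$ with $g^i\in C$. The commutators $[v,g]$ with $v\in U$ generate $(G^+)'$ modulo $\Omega$. By Lemma \ref{comm}(1) we conclude that $g^i\in C$ if and only if $((G^+)')^i\subset J$. Therefore $|G^+:C|=2^{\max(0,2m-n-1)}$. Every $U_M$ arises from the same proportion $|G^+:C|^{-1}$ of the elements outside $G^+$, and the count follows.
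\end{proof}

\subsection{Decomposition for wild groups}

\begin{thm}\label{wild}
If $G$ is wild then $\yY(G)$ is homotopy equivalent to a finite wedge of spheres. If $m=0$ then $P_G(t)=(8^n-2^{n+1}+1)t$. If $m\geq1$ then
$$
P_G(t)=(b-a+1)t+aP_{G^+}(t)+b\big(D(s+1)+2D(s)\big)t^{s+1}-cD(s)(t^s+t^{s+1}),
$$
where $P_{G^+}$ is given by Theorem \ref{B}, $a=2^{n-m+1}$, $b=8^{n-1}$, and
$$
(s,c)=\begin{cases}(\rho,\ 2^{\max(n+m-1,\,3m-2)})&\text{if }|Z(G^+):Z(G)|=a,\\ (\rho-1,\ 0)&\text{otherwise.}\end{cases}
$$
\end{thm}
\begin{proof}
We apply Lemma \ref{glue}. Let $X_0=\cC_{\pi(G)}\aA(G^+)$. Its components are $a=2^{n-m+1}$ translates of $\yY(G^+)$. Let $X_1,X_2,\dots$ be the translates of the posets $\yY(M)$ for $M\in\mM$. Each $M$ contributes $|\pi(G):\pi(M)|=4^{n-1}$ translates, so there are $b=8^{n-1}$ in total. These subposets are downward closed. By Lemma \ref{M}(2) they cover $\yY(G)$ together with $X_0$, and two of them meet only inside $X_0$.

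Suppose $m=0$. The components of $X_0$ are contractible, and $X_i\cap X_0$ consists of four translates of a contractible poset $\yY(M^+)$. Since $k(M)=1$, each $X_i$ is a wedge of $D(1)=5$ circles. Lemma \ref{glue} gives $5b+3b-a+1$ circles, as claimed.

Suppose $m\geq1$. By Lemmas \ref{M} and \ref{types} we have $k(M^+)=s$ and $k(M)=s+1$ for all $M$. The intersection $X_i\cap X_0$ consists of two translates of $\fF(M^+)$. Each is null-homotopic in $X_i$ by Lemma \ref{small}(2). Each lies in one component of $X_0$, because
$$
\gamma\fF(M^+)\subset\gamma\yY(U_M)\subset\gamma\yY(G^+).
$$
By Lemma \ref{glue}, $\yY(G)$ is the wedge of $b-a+1$ circles, $bD(s+1)$ spheres of dimension $s+1$, and the components of $\hat X_0$. Here $\hat X_0$ is obtained from $X_0$ by attaching $2b$ cones, each on a subposet $\gamma\fF(M^+)\simeq\bigvee^{D(s)}\sS^s$.

If $s=\rho-1$ then $\gamma\fF(M^+)$ is null-homotopic in $\gamma\yY(U_M)$ by Lemma \ref{small}(2). So each cone adds $D(s)$ spheres of dimension $s+1$ as wedge summands. This gives the formula with $c=0$.

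If $s=\rho$ then $\gamma\fF(M^+)\subset\gamma\yY(U_M)$ is a homotopy equivalence by Lemma \ref{small}(1), and we may attach the cones on the posets $\gamma\yY(U_M)$ instead. By \eqref{UM} we have $|\pi(G):\pi(U_M)|=2^{n+m-1}$. So by Lemma \ref{types}(2) exactly $c$ distinct posets of this form occur. In each component of $X_0$, identified with $\yY(G^+)$ by a translation, they are the fibers of $\yY(G^+)\to\yY(G^+/\Omega)$ over distinct maximal elements. First attach one cone on each of them. By Theorem \ref{step} every component is still a wedge of spheres, and $cD(s)$ spheres of dimension $s$ are lost in total. The other $2b-c$ cones are now attached along null-homotopic maps. Each adds $D(s)$ spheres of dimension $s+1$, and the formula follows.
\end{proof}

\subsection{Non-nilpotent groups}
Let $G$ be any finite group with $G'$ cyclic of order $p^n>1$. If $G$ is nilpotent then $G=S\times A$, where $S$ is the Sylow $p$--subgroup and $A$ is abelian. The map $B(2,G)\to B\pi(G)$ is then the product of the corresponding map for $S$ with the isomorphism $BA\to B\pi(A)$. Hence
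\begin{equation}\label{nilpotent}
\yY(G)\simeq\yY(S).
\end{equation}
In general let $\Omega\subset G'$ have order $p$. In this subsection we put $G^+=C_G(\Omega)$ and $q=|G:G^+|$. Elements of $G^+$ act on $G'$ by exponents congruent to $1$ modulo $p$. So $G^+$ centralizes every factor of the chain of subgroups of $G'$, and it is nilpotent.

\begin{thm}\label{nonnil}
If $G$ is not nilpotent then $\yY(G^+)$ and $\yY(G)$ are homotopy equivalent to finite wedges of circles, and
$$
P_G(t)=\big((q-1)p^{3n}-a+1\big)t+aP_{G^+}(t),\qquad a=q\,|G':(G^+)'|.
$$
\end{thm}
\begin{proof}
We have $q>1$, so $p$ is odd. Let $x\notin G^+$ and $C=C_G(x)$. Then $C\cap G'=1$, so $C$ is abelian. Since $|G:C|\leq|G'|$ we have $G=G'\rtimes C$. These centralizers being abelian, every abelian subgroup not contained in $G^+$ lies in exactly one of them. Counting the elements of $G-G^+$ shows that there are $p^n$ of them.

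Put $C^+=C\cap G^+$, so that $G^+=G'\rtimes C^+$. The kernel of the action of $C^+$ on $G'$ is central in $G^+$, and $\mathrm{Aut}(G')$ is cyclic. So $G^+/Z(G^+)$ is generated by two elements. If $G^+$ is abelian then $\yY(G^+)$ is contractible. Otherwise it is a wedge of circles by \eqref{nilpotent} and Theorem \ref{B}, with all $r_j=1$.

Now apply Lemma \ref{glue} to $X_0=\cC_{\pi(G)}\aA(G^+)$, which consists of $a$ translates of $\yY(G^+)$, and to the $p^n\cdot p^{2n}$ translates of the contractible posets $\yY(C)$. Each of the latter meets $X_0$ in $q$ translates of the contractible poset $\yY(C^+)$. Attaching cones on these does not change the homotopy type of $X_0$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
If $G$ is abelian then $\yY(G)$ is contractible. Non-abelian nilpotent groups are covered by \eqref{nilpotent} and Theorems \ref{B} and \ref{wild}, and all other groups by Theorem \ref{nonnil}. So $\yY(G)$ is a connected finite wedge of spheres. Since $\pi$ is discrete, $\yY(G)$ is homotopy equivalent to a covering space of $B(2,G)$ with deck group $\pi$. The universal cover of a connected wedge of spheres is a tree with spheres attached at its vertices, and hence is again equivalent to a wedge of spheres. \qed

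\section{Classifying space for commutativity}\label{app}

\subsection{Fundamental group and asphericity}
We first identify the extreme dimensions of the spheres in terms that apply to tame and wild groups alike.

\begin{pro}\label{extreme}
Let $G$ be a non-abelian finite $p$--group with $G'$ cyclic. The smallest dimension of a sphere in $\yY(G)$ is $r_1=k(G/(G')^p)$. The largest is the maximum of $k(U)$ over all subgroups $U$ with $|U'|=p$.
\end{pro}
\begin{proof}
Let $G$ be tame. By Theorem \ref{B} the extreme dimensions are $r_1$ and $r(G)$. A subgroup with $|U'|=p$ lies in the preimage of a maximal abelian subgroup of $\bar G$. Such a preimage has $k=r(G)$ by Proposition \ref{balance}, so the maximum of $k(U)$ is $r(G)$.

Let $G$ be wild, and put $s=\rho=0$ if $m=0$. The proof of Theorem \ref{wild} exhibits circles and $(s+1)$--spheres as wedge summands. There are no spheres of larger dimension, since $\rho\leq s+1$. By Lemma \ref{M}(3) we have $r_1=1$. A subgroup with $|U'|=p$ either lies in $G^+$, in which case $k(U)\leq\rho$, or lies in some $M\in\mM$. Since $k(M)=s+1$, the maximum of $k(U)$ is $s+1$.
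\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The space $B(2,G)$ is aspherical if and only if all spheres in $\yY(G)$ are circles, so (1) follows from Proposition \ref{extreme}. In the exact sequence
$$
1\to\pi_1\yY(G)\to\pi_1B(2,G)\to\pi\to1
$$
the kernel is free, and it is trivial exactly when $r_1\geq2$. This gives (2). The fiber $\yY(G)$ is $(r_1-1)$--connected, so (3) follows from the Serre spectral sequence.
\end{proof}

Okay \cite{O15} proved that $B(2,G)$ is not aspherical whenever the finite group $G$ contains a non-trivial symplectic sequence of length at least four, by computing the fundamental group for the subgroup that such a sequence generates. Corollary \ref{C} gives necessary and sufficient conditions within the class of $p$--groups with cyclic commutator subgroup.

\subsection{Heisenberg groups}
Let $\Heis_r(\ZZ/d)$ be the set $(\ZZ/d)^r\times(\ZZ/d)^r\times\ZZ/d$ with the product
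$$
(x,y,t)(x',y',t')=\Big(x+x',\,y+y',\,t+t'+\sum_i x_iy_i'\Big).
$$

\begin{cor}\label{heis}
Let $r\geq2$ and $d\geq2$. The universal cover of $B(2,\Heis_r(\ZZ/d))$ is homotopy equivalent to a product of non-trivial finite wedges of $r$--spheres, with one factor for each prime dividing $d$.
\end{cor}
\begin{proof}
For $d=p^n$ Theorem \ref{B} applies with $r_1=\cdots=r_n=r$. The general case follows from the Chinese remainder theorem, since $B(2,-)$ preserves finite products.
\end{proof}

\begin{ex}
Let $d=p^n$ and $0=a_1\leq\cdots\leq a_r<n$. Replace the sum in the product rule by $\sum_ip^{a_i}x_iy_i'$. The resulting group has class two, and $r_j$ is the number of indices $i$ with $a_i<j$. So every sequence $1\leq r_1\leq\cdots\leq r_n$ occurs in Theorem \ref{B}. For $d=4$ the sequences $(a_i)=(0,0)$ and $(a_i)=(0,0,1)$ give the universal covers
$$
\bigvee^{21183}\sS^2\qquad\text{and}\qquad\bigvee^{151}\sS^2\vee\bigvee^{2358040}\sS^3 .
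$$
\end{ex}

\subsection{Other commutator subgroups}
We finish by showing that Theorem \ref{A} cannot be extended to any further abelian commutator subgroup.

\begin{pro}\label{sharp}
For a non-trivial finite abelian group $K$ the following are equivalent.
\begin{enumerate}
\item $K$ is cyclic of prime power order.
\item The universal cover of $B(2,G)$ is homotopy equivalent to a wedge of spheres for every finite group $G$ with $G'\cong K$.
\end{enumerate}
\end{pro}
\begin{proof}
Theorem \ref{A} shows that (1) implies (2). If (1) fails, write $K=\prod_{i=1}^l\ZZ/d_i$ with prime powers $d_i>1$ and $l\geq2$. The group $G=\prod_i\Heis_2(\ZZ/d_i)$ has $G'\cong K$. By Corollary \ref{heis} the universal cover of $B(2,G)$ is a product of $l$ non-trivial wedges of $2$--spheres. It has two cohomology classes of degree two with non-zero cup product, so it is not homotopy equivalent to a wedge of spheres.
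\end{proof}

\end{document}
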